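\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\numberwithin{equation}{section}

\newcommand{\gga}{G\"ollnitz-Gordon-Andrews }
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{A short involution proof of the G\"ollnitz-Gordon-Andrews identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the \gga identities by means of an involution that moves one
integer from one sequence to another. The proof quotes only the Jacobi
triple product identity, and it needs no auxiliary $q$-series,
recursion or passage to a limit. We also recover the extension of the
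identities to the higher ``shelves'' of Coulson, Kanade, Lepowsky,
McRae, Qi, Russell and Sadowski.
\end{abstract}

\section{Introduction}

There is one \gga identity for each pair of integers $k\ge1$ and
$i=1,\dots,k$. Call a partition $(b_1,\dots,b_s)$, with
$b_1\ge\dots\ge b_s\ge 1$, \emph{admissible} if
\begin{enumerate}
\item its odd parts are distinct,
\item $b_p-b_{p+k-1}\ge2$ whenever $p+k-1\le s$ and $b_p$ is odd,
\item $b_p-b_{p+k-1}>2$ whenever $p+k-1\le s$ and $b_p$ is even, and
\item it has at most $k-i$ parts in $\{1,2\}$.
\end{enumerate}
The identity asserts that the generating function of the admissible
partitions is
\begin{equation}\label{product}
G_i(q)=\prod_{\substack{r\ge1,\ r\not\equiv2\ (\mathrm{mod}\ 4),\\
r\not\equiv0,\ 2k\pm(2i-1)\ (\mathrm{mod}\ 4k)}}\frac1{1-q^r}.
\end{equation}
The case $k=2$ is due to H.~G\"ollnitz \cite{Gol} and B.~Gordon
\cite{G2}, and the general case to G.~E.~Andrews \cite{A1}.

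The shortest earlier proof known to us is that of Andrews, as given in
Chapter~7 of \cite{A2}. It introduces a family of series
$J_{k,i}(a,x,q)$ and verifies, by rearranging sums, that they satisfy
certain $q$-difference equations. It then derives the same equations
for the partitions, appeals to the uniqueness of the solution, and
ends with the triple product identity. (K.~Kur\c{s}ung\"oz \cite{K} has
shown how series of this kind can be constructed from such equations.)
The ``motivated proof'' of B.~Coulson, S.~Kanade, J.~Lepowsky,
R.~McRae, F.~Qi, M.~C.~Russell and C.~Sadowski \cite{C+}, modeled on
\cite{AB} and \cite{LZ}, runs in the opposite direction. It generates
``shelves'' of series from the products, finds their closed forms by a
double induction, and passes to a limit. The recent proof by
commutative algebra in \cite{BGS} relies on \cite{C+} for its treatment
of the products. The identities are also contained in the work of
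S.~Corteel and O.~Mallet \cite{CM} on overpartitions and lattice paths.

In this paper we keep the triple product identity and replace the rest
by a direct cancellation. That identity exhibits $G_i(q)$ as a signed
count of pairs consisting of an integer $m$ and a partition $\nu$ with
distinct odd parts. We cut $\nu$ after its first $|m|$ entries, reverse
the first piece, and add an arithmetic progression to each piece. This
produces a finite sequence that rises quickly and an infinite sequence
that rises slowly, if at all. The involution transfers one entry
between the two sequences without changing its value. Its fixed points
are the admissible partitions, read by columns.

Several earlier ideas lie behind this. Involutions were applied to the
Rogers-Ramanujan identities by I.~Schur \cite{S}, and to their
generalization by Gordon \cite{G1}. Gordon's involution acts on a
different set, obtained by multiplying the sum side by
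$\prod_{r\ge1}(1-q^r)$. It involves several kinds of moves, selected by
comparing up to four statistics; see the account in \cite{CSS}.
Cancellation among pairs consisting of an integer and a partition is
the method of D.~M.~Bressoud and D.~Zeilberger \cite{BZ} for Euler's
recurrence. Our pairs of sequences were suggested by the polyhedral
approach of B.~Feigin and S.~Loktev \cite{FL} and I.~Makhlin \cite{M},
in which the terms of an alternating sum come from cones at certain
vertices while the other vertices contribute zero. Passing a letter
between a word that obeys a relation and a word that obeys the
complementary relation is the standard way to prove the theorem of
Carlitz, Scoville and Vaughan \cite{CSV}, and it is akin to the
involutions of Gessel and Viennot \cite{GV} and Gasharov \cite{Ga}.
The conjugation used in Section~\ref{sec:comb} is the classical one for
$2$-modular diagrams. We have not found the involution of
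Section~\ref{sec:inv} in the literature.

Section~\ref{sec:series} rewrites the products, and
Section~\ref{sec:config} introduces the pairs of sequences. The
involution is constructed in Section~\ref{sec:inv}. In
Section~\ref{sec:comb} we identify its fixed points, which finishes the
proof of the identities. Section~\ref{sec:shelves} deduces the more
general statement of \cite{C+} for an arbitrary shelf. The two
appendices are not needed for these results. The first derives the
closed forms of \cite{C+} from the involution, and the second treats
Gordon's identities. All series are formal.

\section{The formal series $G_i(q)$}\label{sec:series}

Fix $k\ge1$ and $1\le i\le k$, and put $c=2i-1$, so that $0<c<2k$.
For an integer $x$, let $\ev{x}$ be the largest even integer not
exceeding $x$. Then
\begin{equation}\label{flip}
y\le\ev{x}\iff x+d>\ev{y+d}\qquad\text{for every odd integer } d.
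\end{equation}
Indeed, the left side says that the interval $[y,x]$ contains an even
integer, and the right side says that $[y+d,x+d]$ contains an odd one.

Let $\cP$ be the set of partitions with distinct odd parts. Appending
zeros, we regard $\cP$ as the set of integer sequences
$\nu=(\nu_1,\nu_2,\dots)$ that are eventually zero and satisfy
\begin{equation}\label{P}
\nu_{l+1}\le\ev{\nu_l}\qquad(l\ge1).
\end{equation}
We write $|\nu|=\sum_l\nu_l$. The generating function of $\cP$ is
\[
\prod_{j\ge1}\frac{1+q^{2j-1}}{1-q^{2j}}=\frac1{F(q)},
\qquad\text{where}\quad
F(q)=\prod_{r\ge1,\ r\not\equiv2\ (\mathrm{mod}\ 4)}(1-q^r).
\]
In the Jacobi triple product identity \cite[Theorem 2.8]{A2},
\[
\sum_{m\in\mathbb Z}(-1)^mz^mq^{m^2}
=\prod_{j\ge1}(1-q^{2j})(1-zq^{2j-1})(1-z^{-1}q^{2j-1}),
\]
replace $q$ by $q^{2k}$ and then $z$ by $q^c$. The right side becomes
the product of $1-q^r$ over the positive $r\equiv0,\,2k\pm c\pmod{4k}$.
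These three classes are distinct and contain no integer congruent to
$2$ modulo $4$. Division by $F(q)$ therefore gives
\begin{equation}\label{signed}
G_i(q)=\sum_{m\in\mathbb Z}\ \sum_{\nu\in\cP}(-1)^m q^{2km^2+cm+|\nu|}.
\end{equation}
Only finitely many pairs $(m,\nu)$ contribute to each power of $q$.

\section{Configurations}\label{sec:config}

For an integer $x$, define
\[
\sigma(x)=\ev{x+c},\qquad \tau(x)=\ev{x+2k}.
\]
Then
\begin{equation}\label{axioms}
x\le\sigma(x)\le\tau(x),\qquad\text{and $\tau$ is nondecreasing.}
\end{equation}
Call a sequence of integers $(x_j)$ \emph{slow} if $x_{j+1}\le\tau(x_j)$
for all consecutive entries, and \emph{fast} if $x_{j+1}>\tau(x_j)$ for
all consecutive entries.

Consider pairs $(u,v)$ in which $u=(u_1,u_2,\dots)$ is infinite and
slow, $v=(v_1,\dots,v_n)$ is finite and fast, $n\ge 0$, and
\begin{equation}\label{tail}
\text{the sequence }(x_1,x_2,\dots)=(v_1,\dots,v_n,u_1,u_2,\dots)
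\text{ has $x_l=2kl$ for all large $l$.}
\end{equation}
By convention $v_{n+1}=\infty$; in particular, $v_1=\infty$ if $v$ is
empty. A \emph{configuration} is such a pair together with a label,
its \emph{type}, subject to the following requirement:
\[
\text{type I:}\quad v_1>\sigma(u_1);\qquad\qquad
\text{type II:}\quad n\ge1\ \text{ and }\ u_1\le\sigma(v_1).
\]
(A pair meeting both requirements gives two configurations.) The
\emph{sign} of a configuration is $(-1)^n$, and its \emph{weight} is
$\sum_{l\ge1}(x_l-2kl)$.

\begin{propo}\label{prop:count}
The signed generating function of the configurations by weight is
$G_i(q)$.
\end{propo}

\begin{proof}
Given $m\in\mathbb Z$, put $n=|m|$, and put $d=c$ if $m\ge0$ and $d=-c$
if $m<0$. The formulas
\begin{equation}\label{cut}
u_j=\nu_{n+j}+2k(n+j)\quad(j\ge1),\qquad
v_j=\nu_{n+1-j}+2k(n+j)+d\quad(1\le j\le n)
\end{equation}
match the eventually zero integer sequences $\nu$ with the pairs of
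integer sequences $(u,v)$ that satisfy \eqref{tail} and have $v$ of
length $n$. Let us translate the inequalities \eqref{P}.

Those with $l>n$ say that $u$ is slow. By \eqref{flip}, those with
$l<n$ say that $\nu_l+d>\ev{\nu_{l+1}+d}$, that is, that $v$ is fast.
The one with $l=n$, present when $m\ne0$, says that
$u_1\le\ev{v_1-d}$. For $m<0$ this is $u_1\le\sigma(v_1)$. For $m>0$ it
is equivalent, by \eqref{flip}, to $v_1>\sigma(u_1)$.

So the pairs $(m,\nu)\in\mathbb Z\times\cP$ correspond bijectively to
the configurations, with $m\ge0$ giving type~I and $m<0$ giving
type~II. The sign is $(-1)^m$, and the weight is
$|\nu|+n(2kn+d)=|\nu|+2km^2+cm$. Now apply \eqref{signed}.
\end{proof}

\section{The involution}\label{sec:inv}

For an infinite sequence $u$, write $t_0=\sigma(u_1)$ and
$t_j=\tau(u_j)$ for $j\ge1$. We call $u$ a \emph{ladder} if $u_j=2kj$
for all large $j$ and
\begin{equation}\label{ladder}
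u_1\le t_0<u_2\le t_1<u_3\le t_2<\cdots.
\end{equation}
We regard a ladder as a configuration of type~I with $v$ empty. Its
sign is $+1$.

\begin{propo}\label{prop:inv}
The configurations other than ladders can be matched in pairs of equal
weight and opposite sign.
\end{propo}

\begin{proof}
For a configuration of type~I and $j\ge1$, consider the condition
\begin{equation*}
u_1\le t_0<u_2\le t_1<\dots<u_j\le t_{j-1}<v_1.\tag{$R_j$}
\end{equation*}
Condition $(R_1)$ always holds. Since $u$ is slow, $(R_{j+1})$ is
equivalent to $(R_j)$ together with $v_1>t_j$ and $u_{j+1}>t_{j-1}$.
Since $t_j\to\infty$, the conditions $(R_j)$ all hold exactly when the
configuration is a ladder. Taking the last $(R_j)$ that holds, we see
that every other configuration of type~I lies in exactly one of the
sets
\begin{align*}
\cA_j&=\{\text{type I}:\ (R_j),\ v_1\le t_j\},\\
\cB_j&=\{\text{type I}:\ (R_j),\ v_1>t_j,\ u_{j+1}\le t_{j-1}\}
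\qquad(j\ge1).
\end{align*}
Let $\cA_0$ be the set of configurations of type~II. We claim that for
each $j\ge0$ the move
\[
\textit{delete the first entry $y=v_1$ of $v$, and insert it in $u$
just before $u_{j+1}$}
\]
is a bijection from $\cA_j$ to $\cB_{j+1}$. The move changes $n$ by one
and permutes finitely many of the $x_l$. It thus reverses the sign and
preserves both \eqref{tail} and the weight, so the claim will prove the
proposition.

Let $(u,v)$ and $(u',v')$ be any pairs of integer sequences that
satisfy \eqref{tail} and are related by this move. Put $t=t_j$ if
$j\ge1$, and $t=\sigma(y)$ if $j=0$. By the definitions, $(u,v)$ gives
an element of $\cA_j$ if and only if
\begin{itemize}
\item[(a)] $u_1\le t_0<\dots<u_j\le t_{j-1}<y\le t$ (no condition if
$j=0$),
\item[(b)] $u_{j+1}\le t$ and $\tau(y)<v_2$,
\item[(c)] $(u_{j+1},u_{j+2},\dots)$ is slow and $(v_2,\dots,v_n)$ is
fast.
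\end{itemize}
Likewise, $(u',v')$ gives an element of $\cB_{j+1}$ if and only if (a),
(b) and (c) hold together with
\[
u_{j+1}\le\tau(y)\qquad\text{and}\qquad t<v_2.
\]
(The first of these completes the slowness of $u'$, and the second is
the last inequality of $(R_{j+1})$.) But $t\le\tau(y)$ by
\eqref{axioms}: this is immediate if $j=0$, and if $j\ge1$ it holds
because (a) gives $u_j<y$. Hence the two extra inequalities follow from
(b), and the claim is proved.
\end{proof}

\section{Combinatorial interpretation of the ladders}\label{sec:comb}

\begin{propo}\label{prop:ladders}
For a partition $\lambda$, let $N_r$ be the number of its parts that
are at least $r$. The formula
\[
u_j=N_{2j-1}+N_{2j}+2kj\qquad(j\ge1)
\]
defines a bijection from the admissible partitions $\lambda$ to the
ladders $u$, and the weight of $u$ is $|\lambda|$.
\end{propo}

\begin{proof}
Put $\nu_j=N_{2j-1}+N_{2j}$, so that $|\nu|=|\lambda|$. Condition~1
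says that each $N_{2j-1}-N_{2j}$ is $0$ or $1$, that is,
\begin{equation}\label{conj}
N_{2j-1}=\lceil\nu_j/2\rceil,\qquad N_{2j}=\lfloor\nu_j/2\rfloor.
\end{equation}
The inequalities $N_{2j+1}\le N_{2j}$ then become \eqref{P}. So
$\lambda\mapsto\nu$ is a bijection of $\cP$ onto itself, and
$\lambda\mapsto u$ is a bijection from $\cP$ onto the slow sequences
with $u_j=2kj$ for large $j$. These sequences satisfy all the weak
inequalities in \eqref{ladder}.

Two parts $b_p$ and $b_{p+k-1}$ violate condition 2 or 3 exactly when
both lie in a set $\{2j,2j+1,2j+2\}$. Thus conditions 2 and 3 say that
\begin{equation}\label{triples}
\text{each set $\{2j,2j+1,2j+2\}$, $j\ge0$, contains fewer than $k$
parts.}
\end{equation}
The case $j=0$ follows from condition~4. By \eqref{conj}, the case
$j\ge1$ reads
\[
N_{2j}-N_{2j+3}<k\iff\nu_{j+2}>\ev{\nu_j}-2k\iff u_{j+2}>t_j,
\]
and condition 4 reads
\[
N_1-N_3<k-i+1\iff\nu_2>\ev{\nu_1+1}-2(k-i+1)\iff u_2>t_0.
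\]
These are the strict inequalities in \eqref{ladder}.
\end{proof}

By Propositions \ref{prop:count} and \ref{prop:inv}, $G_i(q)$ is the
generating function of the ladders. Proposition~\ref{prop:ladders} now
yields the \gga identities:

\begin{theo}\label{thm:GGA}
Let $k\ge1$ and $1\le i\le k$. Every nonnegative integer has as many
admissible partitions as it has partitions into parts congruent
neither to $2$ modulo $4$ nor to $0$ or $2k\pm(2i-1)$ modulo
$4k$.\qed
\end{theo}

\begin{rema}
This is Theorem 6.4 of \cite{C+}. The class $0$ modulo $4k$ is omitted
from that statement in the arXiv version, but it appears in the
products used throughout that paper and must be excluded.
\end{rema}

\begin{rema}
For $k=2$ and $i=1$ there are six configurations of weight $5$:
\[
\begin{array}{c|c|l|c|l}
(m,\nu)&\text{type}&u&v&\\ \hline
(-1,(2))&\mathrm{II}&8,12,16,\dots&9&\cA_0\\
(0,(5))&\mathrm{I}&9,8,12,16,\dots&\emptyset&\cB_1\\ \hline
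(1,\emptyset)&\mathrm{I}&8,12,16,\dots&9&\cA_1\\
(0,(4,1))&\mathrm{I}&8,9,12,16,\dots&\emptyset&\cB_2\\ \hline
(0,(3,2))&\mathrm{I}&7,10,12,16,\dots&\emptyset&\text{ladder, }\lambda=(4,1)\\
(0,(2,2,1))&\mathrm{I}&6,10,13,16,\dots&\emptyset&\text{ladder, }\lambda=(5)
\end{array}
\]
The first four cancel in pairs. Accordingly, $5$ has two partitions
into parts congruent to $1$, $4$ or $7$ modulo $8$.
\end{rema}

\section{The higher shelves}\label{sec:shelves}

Let $k\ge2$. In \cite{C+} the products $G_1,\dots,G_k$ are extended to
an infinite sequence of series, whose $J^{\text{th}}$ shelf consists of
the series $G_{(k-1)J+i}$, $1\le i\le k$. Writing
$G_{J,i}=G_{(k-1)J+i}$, the definition for $J\ge1$ is
\begin{equation}\label{recursion}
G_{J,1}=G_{J-1,k},\qquad
G_{J,i}=\frac{G_{J-1,k-i+1}-G_{J-1,k-i+2}}{q^{2J(i-1)}}-q^{-1}G_{J,i-1}
\quad(2\le i\le k).
\end{equation}
Theorem 5.2 and Proposition 6.2 of \cite{C+} together give the
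following statement. We obtain it from its case $J=0$.

\begin{theo}\label{thm:shelves}
For $J\ge0$ and $1\le i\le k$, the series $G_{(k-1)J+i}(q)$ is the
generating function of the partitions that satisfy conditions 1--3,
have all parts greater than $2J$, and have at most $k-i$ parts in
$\{2J+1,2J+2\}$.
\end{theo}

\begin{proof}
Call this generating function $D_{J,i}$. Since $D_{0,i}=G_i$ by
Theorem~\ref{thm:GGA}, it suffices to show that the $D_{J,i}$ satisfy
\eqref{recursion}. We use conditions 2 and 3 in the form
\eqref{triples}.

Both $D_{J,1}$ and $D_{J-1,k}$ count the partitions satisfying
conditions 1--3 with all parts greater than $2J$. For $i\ge2$, the
difference $D_{J-1,k-i+1}-D_{J-1,k-i+2}$ counts those with all parts
greater than $2J-2$ and exactly $i-1$ parts in $\{2J-1,2J\}$. If these
$i-1$ parts all equal $2J$, then at most $k-i$ parts may lie in
$\{2J+1,2J+2\}$. Otherwise exactly one of them equals $2J-1$, and at
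most $k-i+1$ parts may lie in $\{2J+1,2J+2\}$. The difference is
therefore $q^{2J(i-1)}(D_{J,i}+q^{-1}D_{J,i-1})$, as required.
\end{proof}

\begin{rema}
In particular, $G_{(k-1)J+i}(q)\in1+q^{2J+1}\mathbb Z[[q]]$. This is
the ``Empirical Hypothesis,'' Theorem 4.1 of \cite{C+}.
\end{rema}

\appendix
\section*{Appendices}

\section{Closed forms for the higher shelves}

The involution also accounts for the closed forms in Theorem 3.1 of
\cite{C+}, which are specializations of Andrews's series $J_{k,i}$.
Attach to a configuration the number
\[
\ell=\lceil u_1/2\rceil-k\quad\text{(type I)},\qquad
\ell=\lceil v_1/2\rceil-k\quad\text{(type II)}.
\]
The move of Proposition~\ref{prop:inv} preserves $\ell$, and on a
ladder $\ell=N_1$ is the number of parts of $\lambda$. The partitions
in Theorem~\ref{thm:shelves} arise from the admissible ones by adding
$2J$ to each part. Hence $G_{(k-1)J+i}(q)$ is the signed generating
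function of all configurations by weight plus $2J\ell$.

Take the configuration belonging to $(m,\nu)$, and let $\mu\in\cP$ be
the partition whose numbers $N_r(\mu)$ are given by \eqref{conj}. By
\eqref{cut}, for $n\ge0$,
\[
\ell=kn+N_{2n+1}(\mu)\ \text{ if }m=n,\qquad
\ell=k(n+1)-i+1+N_{2n+2}(\mu)\ \text{ if }m=-n-1.
\]
Adding $2J$ to each part of $\mu$ that is at least $r$ is a bijection
from $\cP$ onto the set of partitions in $\cP$ with no part in
$\{r,\dots,r+2J-1\}$. Consequently, with
\[
Q_n=\frac{(1-q^{2(n+1)})\cdots(1-q^{2(n+J)})}
{F(q)\,(1+q^{2n+1})\cdots(1+q^{2(n+J)+1})},
\]
the sum $\sum_{\mu\in\cP}q^{|\mu|+2JN_r(\mu)}$ equals
$(1+q^{2(n+J)+1})Q_n$ for $r=2n+1$, and $(1+q^{2n+1})Q_n$ for
$r=2n+2$. Combining the terms $m=n$ and $m=-n-1$, we get
\[
G_{(k-1)J+i}(q)=\sum_{n\ge0}(-1)^nq^{2kn^2+(2kJ+2i-1)n}\,Q_n
\left(1+q^{2(n+J)+1}-q^{e_n}(1+q^{2n+1})\right),
\]
where $e_n=(2k-2i+1)(2n+1)+2J(k-i+1)$. This is the formula of
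\cite{C+}, because $e_n=2(n+J)+1+2(k-i)(2n+J+1)$ and
$e_n+2n+1=2(k-i+1)(2n+J+1)$.

\section{Gordon's identities}

The proof of Proposition~\ref{prop:inv} uses only the properties
\eqref{axioms} of $\sigma$ and $\tau$. Take instead
\[
\sigma(x)=x+i-1,\qquad\tau(x)=x+k,
\]
and replace $2k$ by $k$ in \eqref{tail}, in the weight and in the
definition of a ladder. Under $u_j=N_j+kj$, the ladders correspond to
the partitions with $N_1-N_2\le k-i$ and $N_j-N_{j+2}<k$ for all
$j\ge1$. These are the partitions with at most $k-i$ ones and with
$b_p-b_{p+k-1}\ge2$. In place of \eqref{cut}, use
\[
u_j=\nu_{n+j}+k(n+j),\qquad v_j=\nu_{n+1-j}+k(n+j)+j+d,
\]
where $d=i-1$ for $m\ge0$ and $d=-i$ for $m<0$. The conditions defining
a configuration become $\nu_1\ge\nu_2\ge\cdots$, and the weight becomes
$|\nu|+\frac12\big((2k+1)m^2+(2i-1)m\big)$. By the triple product
identity, the partitions just described have generating function
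\[
\frac{\sum_{m\in\mathbb Z}(-1)^mq^{((2k+1)m^2+(2i-1)m)/2}}
{\prod_{r\ge1}(1-q^r)}
=\prod_{\substack{r\ge1\\ r\not\equiv0,\ \pm(k-i+1)\ (\mathrm{mod}\ 2k+1)}}
\frac1{1-q^r}.
\]
This is Gordon's theorem \cite{G1}, whose case $k=2$ is the pair of
Rogers-Ramanujan identities.

\end{document}
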